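# An Ax–Schanuel theorem for Hilbert's function ζ(x,s)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\zeta(x,s)=\sum_{n\ge1}x^nn^{-s}$. It continues to a multivalued holomorphic function on $(\mathbb C\setminus\{0,1\})\times\mathbb C$ [CG, LL]. We call a function of one variable *DA* if it satisfies an algebraic differential equation.

**Previous results.** Ostrowski [O, Theorem 2] proved Hilbert's conjecture that $\zeta$ satisfies no algebraic partial differential equation. More is known on the coordinate lines.

* *Lines $x=\text{const}$.* An ordinary Dirichlet series involving infinitely many primes satisfies no algebraic difference-differential equation with real shifts [O, Theorem 1]. Shapiro and Sparer [SS] gave general independence criteria. Voronin [V] and Garunkštis–Laurinčikas [GL] obtained functional independence for the Riemann zeta function and for Lerch zeta functions.
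* *Lines $s=\nu$.* Ostrowski showed that $\zeta(\cdot,\nu)$ is not DA for $\nu\in\mathbb Q\setminus\mathbb Z$, and is DA for only countably many $\nu$. He conjectured that it is never DA for irrational $\nu$ [O, §§5–6]. Linear equations were excluded in [FGS].

I know of no earlier result for general curves. The natural statement there is an Ax–Schanuel inequality. Such inequalities are known for many solutions of differential equations [Ax, BCFN], recently including Bessel functions of fixed order [BKKP]. For the gamma function, which is not DA, there are partial results [DP, EPZ].

**New results.** For $\alpha=(h,j)\in\mathbb C\times\mathbb N$, where $0\in\mathbb N$, put
$$\zeta_\alpha(x,s)=\partial_s^j\zeta(x,s+h).$$
This family accounts for all partial derivatives, since $(x\partial_x)^i\partial_s^j\zeta=\zeta_{(-i,j)}$.

A *curve* is a nonconstant holomorphic germ $t\mapsto(x(t),s(t))\in(\mathbb C\setminus\{0,1\})\times\mathbb C$, together with a branch of $\zeta$. An index $(h,j)$ is *trivial* for the curve if $j=0$ and $s(t)+h$ is a constant in $\{0,-1,-2,\dots\}$. In that case $\zeta_\alpha$ is a rational function of $x$ on the curve.

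**Theorem 1.** *On every curve, for every finite set $A$ of nontrivial indices,*
$$\operatorname{trdeg}_{\mathbb C}\mathbb C\big(x,s,\zeta_\alpha(x,s):\alpha\in A\big)\ \ge\ |A|+1 .$$

The bound is sharp, since equality holds on every algebraic curve. The case of a generic line already gives Ostrowski's Theorem 2. That theorem says that one equation cannot hold on an open set. Theorem 1 says that two independent equations, even with complex shifts, cannot hold on the same curve, apart from the trivial exceptions.

**Corollary 2.** *Let $P,Q$ be coprime nonzero polynomials in $x,s$ and variables $u_\alpha$, $\alpha\in A$. On any branch, the common zeros of $P(x,s,\zeta_\alpha)$ and $Q(x,s,\zeta_\alpha)$ are isolated outside the lines $s+h\in\mathbb Z_{\le0}$, $(h,0)\in A$.*

**Corollary 3.** *Consider a curve with $x(t)$ and $s(t)$ DA. Omit the indices with $j=0$ and $s(t)+h$ a constant integer. The remaining functions $\zeta_\alpha(x(t),s(t))$ are algebraically independent over the field of all DA germs.*

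In particular, $\sum x^nn^{-\nu}$ is not DA for any $\nu\in\mathbb C\setminus\mathbb Z$. This proves Ostrowski's conjecture.

A short separate argument turns the differential case of Ostrowski's Theorem 1 into a characterisation when the coefficients are algebraic.

**Theorem 4.** *A convergent Dirichlet series $f=\sum a_nn^{-s}$ with algebraic $a_n$ is DA if and only if $f=\Phi(p_1^{-s},\dots,p_r^{-s})$, where the $p_i$ are primes and $\Phi$ is a convergent power series satisfying an algebraic Mayer system (that is, its partial derivatives generate a field of finite transcendence degree).*

From the hypothesis that $f$ is DA, Ostrowski obtained only one partial differential equation for $\Phi$ [O, Theorem 19].

**Plan.** Section 3 treats coordinate lines. On any other curve, two relations generate infinitely many. This yields one function of moderate growth that vanishes on many monodromy translates of the curve (§4). Ax's theorem shows that enough of these translates are distinct (§5). Brownian motion shows that no such function exists (§6).

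The leader argument in §4 is standard in Ritt–Kolchin differential algebra. The use of Brownian windings in function theory goes back to Davis [D].

## 2. Preliminaries

Write $x=e^{2\pi iw}$. Let $X$ be the maximal abelian covering of the punctured $w$-plane $\mathbb C\setminus\mathbb Z$, with a base point $p_0$ over $w=i$. For $k\in\mathbb Z$, let $\ell_k=\log(w-k)$ be the holomorphic function on $X$ that takes the principal value at $p_0$. The deck group $\Lambda$ consists of the finitely supported integer sequences $\gamma=(\gamma_k)$, and
$$\ell_k\circ\gamma=\ell_k+2\pi i\gamma_k .$$

Put $\rho(w)=\min(1,\operatorname{dist}(w,\mathbb Z))$. Let $d(p)$ be the distance from $p_0$ to $p$ in the metric $|dw|/\rho$. Then, for all $k$,
$$|w(p)-i|\le d(p),\qquad |\ell_k(p)-\ell_k(p_0)|\le d(p).\tag{1}$$

Call a holomorphic function $G$ on $X\times\mathbb C$ *tame* if for every $R$ there is $C_R$ such that $\log|G(p,s)|\le C_R(1+d(p))$ for $|s|\le R$. Tame functions form a ring containing $x$ and all entire functions of $s$. This ring is stable under $\partial_s$ and under shifts of $s$.

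**Lemma 5.** *The function $\zeta$ continues to a tame function on $X\times\mathbb C$. With $c(s)=\Gamma(1-s)(-2\pi i)^{s-1}$,*
$$\zeta\circ\gamma-\zeta=c(s)\sum_k\big(e^{(s-1)(\ell_k+2\pi i\gamma_k)}-e^{(s-1)\ell_k}\big).\tag{2}$$

*Proof.* Lipschitz's summation formula gives $\zeta=c(s)\sum_ke^{(s-1)\ell_k}$ near $p_0$ when $\operatorname{Re}s<0$. By (1), this series converges locally uniformly on $X\times\{\operatorname{Re}s<0\}$. It satisfies (2), and it satisfies the growth bound locally uniformly in $s$.

The identity
$$\zeta(p,s)=\zeta(p_0,s)+2\pi i\int_{p_0}^p\zeta(\cdot,s-1)\,dw$$
extends $\zeta$ successively to $\operatorname{Re}s<1,2,\dots$. Independence of the path and (2) persist by analytic continuation in $s$. Integrating along a path of length at most $d(p)+1$ preserves the growth bound. ∎

Every curve lifts to $X\times\mathbb C$. For a finite set $A$ put $v(\gamma)=(\zeta_\alpha\circ\gamma-\zeta_\alpha)_{\alpha\in A}$. By (2), $v(\gamma+\gamma')=v(\gamma)+v(\gamma')$ when $\gamma$ and $\gamma'$ have disjoint supports.

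**Lemma 6.** *Let $K$ be a field of characteristic zero. Let $u,v_1,v_2,\ldots\in K^N$, and suppose that every tail of $(v_i)$ spans $K^N$. If a polynomial vanishes at $u+\sum_{i\in S}v_i$ for every finite $S$, it is zero.*

*Proof.* Otherwise it has degree $e\ge1$. Taking $e$ finite differences shows that the symmetric multilinear form of its top-degree part vanishes at $(v_{i_1},\dots,v_{i_e})$ for all distinct indices. There are $e$ disjoint blocks of the sequence that each span $K^N$. So the form is zero, a contradiction. ∎

We also use two standard facts.

**(Z)** The functions $\ell^je^{h\ell}$, $(h,j)\in\mathbb C\times\mathbb N$, are linearly independent. By Jensen's formula, a nontrivial linear combination has $O(T)$ zeros in $|\ell|\le T$.

**(J)** Let $y_1,\dots,y_N$ lie in an extension of a field $K$ of characteristic zero. The gradients at $y$ of the polynomial relations of $y$ over $K$ span a space of dimension $N-\operatorname{trdeg}_KK(y)$.

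## 3. Theorem 1 on coordinate lines

**The case $s=\nu$.** Suppose that $P(x,\zeta_\alpha(\cdot,\nu))=0$ with $P\ne0$. This identity holds on all of $X$. Fix $p\in X$ with $P(x(p),\cdot)\neq0$.

The reflection formula gives
$$b(s):=c(s)(e^{2\pi is}-1)=-(2\pi i)^s/\Gamma(s).$$
Let $v_k\in\mathbb C^A$ be the value at $(p,\nu)$ of $v(\gamma)$, where $\gamma$ is the $k$-th unit vector. By (2), its coordinate with index $\alpha=(h,j)$ is
$$\partial_s^j\big[b(s+h)e^{(s+h-1)\ell}\big]_{s=\nu}=Q_\alpha(\ell)e^{(\nu+h-1)\ell},\qquad\text{evaluated at }\ell=\ell_k(p).$$
The polynomial $Q_\alpha$ has degree $j$ if $\nu+h\notin\mathbb Z_{\le0}$. Otherwise $j\ge1$ and the degree is $j-1$, because the zeros of $b$ are simple. So these functions of $\ell$ are linearly independent.

There are $\gg e^T$ distinct points $\ell_k(p)$, $k\ge1$, in $|\ell|\le T$. By (Z), no hyperplane contains a tail of $(v_k)_{k\geq1}$. But $P(x(p),\cdot)$ vanishes at $(\zeta_\alpha(p,\nu))+\sum_{k\in S}v_k$ for every finite $S$. This contradicts Lemma 6.

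Applying this case with a generic $\nu$ gives the following.

**(N)** If $P\neq0$ is a polynomial in $x$ and the $u_\alpha$ whose coefficients are entire in $s$, then $P(x,s,\zeta_\alpha)\not\equiv0$ on $X\times\mathbb C$.

**The case $x$ constant.** We adapt the arguments of [O] and [SS] to an arbitrary point $p\in X$.

Put $r_L=\zeta-\sum_{n\le L}x^nn^{-s}$. Then $\partial_wr_L(\cdot,s)=2\pi i\,r_L(\cdot,s-1)$, and $|r_L(p_0,s)|\le L^{-\operatorname{Re}s}$ for $\operatorname{Re}s\ge0$. Let $s$ range over a compact subset of that half-plane. Taylor's formula of order $M$ along a fixed path from $p_0$ to $p$ gives
$$|r_L(p,s+M)|\le L^{-M}e^{2\pi L|w(p)-i|}+\frac{C^M}{(M-1)!}=O(L^{-M}).$$
By Cauchy's estimates, $\zeta_\alpha(p,s)$ therefore has, as $s\to+\infty$, the asymptotic expansion
$$f_\alpha=\sum_nx^n(-\log n)^jn^{-h}\cdot n^{-s}.$$
A relation $\sum_as^aP_a(\zeta_\alpha)=0$ forces every formal Dirichlet series $P_a(f_\alpha)$ to vanish. Otherwise the least $n$ occurring in one of them would give a nonzero dominant term.

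It remains to show that the $f_\alpha$ are algebraically independent over $\mathbb C$. Regard them as formal power series in the variables $z_q=q^{-s}$, with $q$ prime. The constant term of $\partial f_\alpha/\partial z_q$ is $x^q(-\log q)^jq^{-h}$. There are $\gg e^T/T$ points $\log q$ in $[0,T]$. So by (Z) the matrix $(\partial f_\alpha/\partial z_q)$ is invertible for some set of $|A|$ primes.

By the chain rule, every partial derivative of a relation among the $f_\alpha$ is then again a relation. Hence there is no nonzero relation.

## 4. An auxiliary function

In §§4–6 we suppose that Theorem 1 fails for a set $A_0$ on a curve with $x$ and $s$ both nonconstant.

By (N), the lifted curve lies in the zero set of a nonzero holomorphic function. It therefore lies in a closed irreducible analytic curve $Y\subset X\times\mathbb C$. Let $\mathcal M$ be the field of meromorphic functions on the normalisation $\widetilde Y$. By the identity theorem, we may compute transcendence degrees in $\mathcal M$. Put
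$$\delta(A)=|A|+2-\operatorname{trdeg}_{\mathbb C}\mathbb C(x,s,\zeta_\alpha:\alpha\in A).$$
Our assumption is that $\delta(A_0)\ge2$.

Let $H$ be a set of representatives modulo $\mathbb Z$ for the shifts occurring in $A_0$, and put $\mathcal A=(H+\mathbb Z)\times\mathbb N$.

**Lemma 7.** *The numbers $\delta(A)$, for finite $A\subset\mathcal A$, are unbounded.*

*Proof.* Let $I\subset\mathbb C[x,s,u_\alpha:\alpha\in\mathcal A]$ be the prime ideal of relations on $Y$. Write $\partial_\alpha=\partial/\partial u_\alpha$, and put $\partial_\alpha=0$ for $\alpha\notin\mathcal A$. With $e_1=(-1,0)$ and $e_2=(0,1)$, the commuting derivations
$$D_1=x\partial_x+\sum u_{\alpha+e_1}\partial_\alpha,\qquad D_2=\partial_s+\sum u_{\alpha+e_2}\partial_\alpha$$
represent $x\partial_x$ and $\partial_s$. For $P\in I$ we have
$$(D_1P)\,dx/x+(D_2P)\,ds=0\quad\text{on }Y.\tag{3}$$

Take $0\ne P\in I$. If every $D_2^rP$ were in $I$, then $P(x,s,\zeta_\alpha)$ would vanish on every line $\{p\}\times\mathbb C$ meeting $Y$. It would then vanish on an open set, contrary to (N). So there is $P_0\in I$ with $a:=D_2P_0\notin I$. Put
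$$b=D_1P_0,\qquad D=aD_1-bD_2.$$
By (3), $DI\subset I$.

The gradient of $P_0$ is nonzero on $Y$. Since $\delta(A_0)\ge2$, (J) provides $P_1\in I$ whose gradient is independent of it over $\mathcal M$. Put
$$Q=aP_1-(D_2P_1)P_0.$$
Then $Q$ has nonzero gradient on $Y$, and $Q,D_2Q\in I$. By (3), also $D_1Q\in I$. It follows that some $\partial_\alpha Q\notin I$, since otherwise $\partial_xQ$ and $\partial_sQ$ would lie in $I$ as well.

Order $\mathbb C\times\mathbb Z$ lexicographically by $(-\operatorname{Re}h,\operatorname{Im}h,j)$, so that $e_1>e_2>0$. Call the largest $\alpha$ with $\partial_\alpha Q\notin I$ the *leader* of $Q$. Since $D_1Q,D_2Q\in I$, we have modulo $I$
$$D_2DQ\equiv DD_2Q\equiv0,\qquad \partial_\beta DQ\equiv D\partial_\beta Q+a\,\partial_{\beta-e_1}Q-b\,\partial_{\beta-e_2}Q.\tag{4}$$
Thus $DQ$ and $D_2DQ$ lie in $I$, and $DQ$ has leader $\alpha+e_1$.

By induction, $D^rQ\in I$ has leader $\alpha+re_1$. These relations have linearly independent gradients, and (J) finishes the proof. ∎

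**Lemma 8.** *For every $m$ there is a nonzero tame function $G$ that vanishes on $\gamma Y$ for all $\gamma\in\Lambda$ with $|\operatorname{supp}\gamma|\le m$.*

*Proof.* The field $\mathcal S$ of meromorphic functions of $s\in\mathbb C$ embeds in $\mathcal M$. For $\alpha=(h,j)\in\mathcal A$, the function $\partial_s^j[c(s+h)e^{(s+h-1)\ell}]$ is a Laurent polynomial $\Psi_\alpha$ over $\mathcal S$ in the $r=|H|+2$ quantities
$$\ell,\qquad e^\ell,\qquad e^{(s+h')\ell}\quad(h'\in H).$$
Only $e^\ell$ can occur with negative exponents. The number $r$ does not depend on $\alpha$.

By Lemma 7, choose $A$ with $\delta(A)>2mr$. Let $y_1,y_1',\dots,y_m,y_m'$ be $r$-tuples of indeterminates. Consider the following $|A|+1$ elements of $\mathcal M(y,y')$:
$$x,\qquad \zeta_\alpha+\sum_{i=1}^m\big(\Psi_\alpha(y_i')-\Psi_\alpha(y_i)\big)\quad(\alpha\in A).$$
Their transcendence degree over $\mathcal S$ is at most $|A|+1-\delta(A)+2mr<|A|+1$. So they satisfy a nonzero polynomial $P$ over $\mathcal S$. Clearing denominators makes its coefficients entire. The function $G=P(x,s,\zeta_\alpha)$ is tame, and it is nonzero by (N).

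Suppose that $\operatorname{supp}\gamma\subset\{k_1,\dots,k_m\}$ with distinct $k_i$. For $y_i$, substitute the above quantities at $\ell=\ell_{k_i}$. For $y_i'$, substitute them at $\ell=\ell_{k_i}+2\pi i\gamma_{k_i}$. By (2), this gives $G\circ\gamma=0$ on $Y$. ∎

## 5. The translates are distinct

We use Ax's theorem [Ax]: if holomorphic germs $y_1,\dots,y_N$ in one variable are $\mathbb Q$-linearly independent modulo constants, then $\operatorname{trdeg}_{\mathbb C}\mathbb C(y_i,e^{y_i}:i\le N)\ge N+1$.

**Lemma 9.** *There is a finite set $S_0\subset\mathbb Z$ such that $\gamma Y\ne Y$ for every nonzero $\gamma$ whose support avoids $S_0$.*

*Proof.* Otherwise there are nonzero $\gamma^1,\gamma^2,\dots$ with pairwise disjoint supports that all preserve $Y$.

Since $\delta(A_0)\ge2$, the $\zeta_\alpha$ with $\alpha\in A_0$ satisfy a nonzero polynomial over $\mathbb C(x,s)\subset\mathcal M$. So do their compositions with any finite sum of the $\gamma^i$. By Lemma 6, there are $a_\alpha\in\mathcal M$, not all zero, such that
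$$\sum_{\alpha\in A_0}a_\alpha v_\alpha(\gamma^i)=0\quad\text{on }Y\text{ for all large }i.\tag{5}$$
Let $K\subset\mathcal M$ be generated over $\mathbb C$ by $w$, $s$, $e^{2\pi is}$, the $a_\alpha$, and the derivatives $c^{(j')}(s+h)$ with $(h,j)\in A_0$ and $j'\le j$. It is a finitely generated field.

*Claim. After finitely many $k$ are discarded, the functions $\ell_k^je^{(s+h)\ell_k}$, for $k\in\mathbb Z$, $j\in\mathbb N$ and $h\in H$, are linearly independent over $K$.*

Choose $N\ge1$ and $\mu_1,\dots,\mu_e$ such that $1,\mu_1,\dots,\mu_e$ are $\mathbb Q$-linearly independent and $H\subset N^{-1}\mathbb Z+\sum\mathbb Z\mu_i$. Put
$$T_k=(\ell_k,e^{\mu_1\ell_k},\dots,e^{\mu_e\ell_k},e^{s\ell_k}).$$

By monodromy, the $\ell_k$ are algebraically independent over $\mathbb C$ on $X$, and hence on $Y$. Consider a nontrivial relation $\sum_{k\in S}(\lambda_k+\lambda_k's)\ell_k=\text{const}$ with complex coefficients. It forces $s\in\mathbb C(\ell_k:k\in S)$. Since $s$ is nonconstant, this cannot happen for two disjoint sets $S$. So, after discarding finitely many $k$, the functions $\ell_k,\mu_i\ell_k,s\ell_k$ are $\mathbb Q$-linearly independent modulo constants.

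Since $s$ and $e^{\ell_k}=w-k$ lie in $K$, Ax's theorem gives
$$(e+2)|S|-\operatorname{trdeg}_KK(T_k:k\in S)\le\operatorname{trdeg}_{\mathbb C}K$$
for every finite set $S$ of remaining integers. Discard a set $S$ that maximises the left side. By maximality, the entries of the remaining $T_k$ are jointly algebraically independent over $K$.

The algebraic closure of $\mathbb C(w)$ in $K$ is finite over $\mathbb C(w)$. Discard the finitely many $k$ over which it ramifies. For the other $k$, the polynomial $Z^N-(w-k)$ is irreducible over this closure by Eisenstein's criterion, and hence over $K$. Thus the algebraic elements $e^{n\ell_k/N}$, $0\le n<N$, are linearly independent over $K$.

Each function in the claim is $e^{n\ell_k/N}$ times a Laurent monomial in $T_k$ that contains $e^{s\ell_k}$. Distinct functions with the same monomial have distinct $n$ modulo $N$. The claim follows.

Now choose $(h+n_0,j)\in A_0$, with $h\in H$, such that $a_{(h+n_0,j)}\ne0$ and $j$ is maximal. Expand (5) using (2). For $k\in\operatorname{supp}\gamma^i$, the coefficient of $\ell_k^je^{(s+h)\ell_k}$ is
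$$\big(e^{2\pi i\gamma^i_k(s+h)}-1\big)\sum_n a_{(h+n,j)}\,c(s+h+n)\,(w-k)^{n-1}.$$
The first factor is nonzero because $s$ is nonconstant. The second is a fixed nonzero Laurent polynomial over $K$, evaluated at $w-k$. It vanishes for only finitely many $k$. For large $i$, the support of $\gamma^i$ avoids all exceptional $k$, so (5) contradicts the claim. ∎

## 6. Brownian motion

We use standard facts about Brownian motion from [MP]. A planar Brownian motion $W$ started off $\mathbb Z$ almost surely avoids $\mathbb Z$, so it lifts to a path $B$ in $X$.

Call a closed set $E\subset X$ *transient* if almost surely $B_t\notin E$ for all large $t$. The probability of visiting $E$ at arbitrarily large times is a nonnegative harmonic function of the starting point. So transience does not depend on the starting point. Consider the closed sets
$$E_R=\{p\in X:(p,s)\in Y\text{ for some }|s|\le R\}.$$
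The next two lemmas contradict each other, which proves Theorem 1.

**Lemma 10.** *Some $E_R$ is not transient.*

*Proof.* Suppose that they are all transient. The nonconstant function $w$ on $\widetilde Y$ omits $\mathbb Z$, so the universal covering of $\widetilde Y$ is a map $\varphi:\mathbb D\to\widetilde Y$ from the unit disc. Write $(f,g):\mathbb D\to X\times\mathbb C$ for the induced map.

Run a Brownian motion $Z$ in $\mathbb D$ until its exit time $\tau$. By conformal invariance, $f(Z_t)$ and $g(Z_t)$ are time changes of Brownian motions on $X$ and on $\mathbb C$, possibly stopped at finite times.

Almost surely, as $t\uparrow\tau$, the process $g(Z_t)$ either converges or has every complex number as a limit point. In both cases $f(Z_t)$ visits some $E_R$, $R\in\mathbb N$, at times tending to $\tau$. By transience, the clock of $f(Z_t)$ must stay bounded. So $f(Z_t)$ converges to a point $p\in X$.

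If $g(Z_t)$ did not converge, the closed curve $Y$ would contain $\{p\}\times\mathbb C$. This is impossible, since $Y$ is irreducible and $x$ is nonconstant on it. Hence $(f,g)(Z_t)$ converges in $Y$.

Normalisation is proper with finite fibres, so the path $\varphi(Z_t)$ converges in $\widetilde Y$. Since $\varphi$ is a covering, $Z_t$ converges inside $\mathbb D$. This contradicts $|Z_\tau|=1$. ∎

**Lemma 11.** *Every $E_R$ is transient.*

*Proof.* Take $G$ from Lemma 8 with $m=200$. Choose $(p_1,s_1)$ with $w(p_1)$ real and $G(p_1,s_1)\ne0$, and start $B$ at $p_1$. We may assume $R\ge1+|s_1|$. Below, $n$ is large, and implied constants do not depend on $n$.

Let $\sigma_0=0$. Let $\sigma_{j+1}$ be the first return of $W$ to $\mathbb R$ after it has reached $|\operatorname{Im}W|=1$ following time $\sigma_j$. Put $w_j=W_{\sigma_j}$. The pieces
$$\omega_j(t)=W_{\sigma_j+t}-w_j,\qquad 0\le t\le\sigma_{j+1}-\sigma_j,$$
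are independent and identically distributed. Their law is invariant under complex conjugation. The standard hitting-time formulas give, for real $\theta$,
$$\mathbb E\,e^{i\theta(w_1-w_0)}=\mathbb E\,e^{-\theta^2\sigma_1/2}=e^{-|\theta|}/\cosh\theta.\tag{6}$$

Let $V_n$ be the event that $B$ visits $E_R$ during $[\sigma_n,\sigma_{2n}]$. We shall prove that
$$\mathbb P(V_n)=O(n^{-1/5}).\tag{7}$$
Since $\sigma_n\to\infty$, the Borel–Cantelli lemma along powers of two then gives transience.

**Step 1: the path meets few translates.** Let $N_n$ be the number of distinct curves $\gamma Y$, with $|\operatorname{supp}\gamma|\le200$, that contain a point $(B_t,s)$ with $t\le\sigma_{2n}$ and $|s|\le R$. We claim that
$$N_n=O(n^{19})\quad\text{outside an event of probability }O(1/n).\tag{8}$$

We use the following consequence of optional stopping.

**(M)** A continuous local martingale started at $a\in(-L,U)$ reaches $-L$ before $U$ with probability at most $(U-a)/(U+L)$.

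Each of the next four statements fails with probability $O(1/n)$.

(i) *We have $|W_t|\le n^3$ for $t\le\sigma_{2n}$.*

Indeed, (6) with $\theta=n^{-2}$ gives $\mathbb P(\sigma_{2n}>n^4)=O(1/n)$. Then apply Doob's inequality up to time $n^4$.

(ii) *The process $M_t=(W_t,\log|\sin\pi W_t|)$ satisfies $|M_t|\le2n^4$ for $t\le\sigma_{2n}$.*

Its second coordinate is a local martingale, which is at most $\pi n^3$ under (i). Apply (M) with $L=n^4$.

For the next statement, put $\tau_0=0$, and let $\tau_{i+1}$ be the first time after $\tau_i$ at which $|W-W_{\tau_i}|=\rho(W_{\tau_i})/10$.

(iii) *At most $n^9$ of the times $\tau_i$ lie in $[0,\sigma_{2n}]$. Consequently $d(B_t)=O(n^9)$ on that interval.*

The quadratic variation of $M$ grows at the rate $2+\pi^2|\cot\pi W|^2$, which is comparable to $\rho(W)^{-2}$. Also $\rho$ changes by at most a tenth within each step. So $(M_{\tau_i})$ is a martingale with bounded increments whose conditional variances are at least some $\kappa>0$.

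Apply optional stopping to the submartingale $|M_{\tau_i}|^2-\kappa i$. It shows that the first $i$ with $|M_{\tau_i}|>2n^4$ has expectation $O(n^8)$. Markov's inequality and (ii) give (iii).

(iv) *We have $\log|G(B_t,s_1)|\ge-n^{10}$ for $t\le\sigma_{2n}$.*

This process is a local martingale, because $B$ almost surely avoids the countably many zeros of $G(\cdot,s_1)$. Under (iii), tameness bounds it above by $O(n^9)$. Apply (M).

Now assume (i)–(iv), and fix $i$ with $\tau_i\le\sigma_{2n}$. Near $(B_{\tau_i},s_1)$ use the coordinates
$$\xi=\frac{w-W_{\tau_i}}{\rho(W_{\tau_i})},\qquad \eta=\frac{s-s_1}{20R}.$$
On the ball of radius $1/2$ we have $\log|G|\le O(n^9)$. At its centre we have $\log|G|\ge-n^{10}$. By Jensen's formula in $\mathbb C^2$ [LG], the zero set of $G$ has area $O(n^{10})$ in the ball of radius $3/10$.

A curve counted by $N_n$ at a time $t\in[\tau_i,\tau_{i+1}]$ meets the ball of radius $1/5$. By Lelong's lower bound [LG], it has area at least $\pi/100$ in the ball of radius $3/10$. All these curves lie in $\{G=0\}$, and distinct ones meet in discrete sets. So there are $O(n^{10})$ of them for each $i$. Summing over $i$ gives (8).

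**Step 2: reflections produce many translates.** Call $j$ *good* if $\sup|\omega_j|\le2$ and $w_{j+1}-w_j>1$. These events are independent and have the same positive probability. So with probability $1-O(1/n)$ there are $\gg n$ good indices $j<n$.

Call $[w_j-2,w_j+2]$ the *window* of $j$. By (6) and Fourier inversion, $w_j-w_i$ has density at most $1/(\pi|j-i|)$. The expected number of pairs $i<j<n$ with intersecting windows is therefore $O(n\log n)$. With probability $1-O(n^{-1/5})$ there are at most $n^{5/4}$ such pairs.

By Turán's theorem, a graph with $a$ vertices and $b$ edges has an independent set of size at least $a^2/(a+2b)$. This gives $\gg n^{3/4}$ good indices with pairwise disjoint windows. At most $|S_0|$ of these windows meet the set $S_0$ of Lemma 9.

Let $U_n$ be the event that there are $\lceil\sqrt n\rceil$ good indices below $n$ whose windows are disjoint from each other and from $S_0$. We have shown that
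$$\mathbb P(U_n)=1-O(n^{-1/5}).$$
On $U_n$, take the lexicographically first such set of indices, and let $\mathcal J$ be the family of its $40$-element subsets. Its cardinality is
$$m_n=\binom{\lceil\sqrt n\rceil}{40}\gg n^{20}.$$
Off $U_n$, put $\mathcal J=\emptyset$.

For a fixed set $J\subset\{0,\dots,n-1\}$, let $\Theta_J$ be the transformation of paths that conjugates the pieces $\omega_j$ with $j\in J$. It preserves Wiener measure. It also leaves unchanged the $\sigma_j$, the $w_j$, the set of good indices, and the family $\mathcal J$.

Let $\Delta_{j,k}\in\pi\mathbb Z$ be the change of $\arg(W-k)$ during the $j$-th piece. Conjugation reverses its sign. Therefore, for $t\ge\sigma_n$, the lift of $\Theta_JW$ is $\gamma^JB_t$, where
$$\gamma^J_k=-\frac1\pi\sum_{j\in J}\Delta_{j,k}.$$
If $j$ is good, then $\Delta_{j,k}=0$ for $k$ outside the window of $j$. Moreover, there is an integer $k$ between $w_j$ and $w_{j+1}$, and for this $k$ the integer $\Delta_{j,k}/\pi$ is odd.

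It follows that the elements $\gamma^J$, $J\in\mathcal J$, are distinct. Their supports avoid $S_0$ and have at most $5\cdot40=200$ elements. By Lemma 9, the curves $(-\gamma^J)Y$, $J\in\mathcal J$, are distinct.

**Step 3: averaging.** If $J\in\mathcal J$ and $\Theta_JW\in V_n$, then $(-\gamma^J)Y$ is one of the curves counted by $N_n$. Summing over all $40$-element sets $J\subset\{0,\dots,n-1\}$, we obtain
$$
m_n\,\mathbb P(V_n\cap U_n)=\sum_J\mathbb P(J\in\mathcal J,\ W\in V_n)
=\sum_J\mathbb P(J\in\mathcal J,\ \Theta_JW\in V_n)\le\mathbb E\min(m_n,N_n).
$$
By (8), $\mathbb P(V_n\cap U_n)=O(1/n)+O(n^{19}/m_n)=O(1/n)$. Together with the bound for $\mathbb P(U_n)$, this proves (7). ∎

The proof of Theorem 1 is complete.

## 7. The corollaries

*Proof of Corollary 2.* A non-isolated common zero outside the stated lines lies on a curve of common zeros for which no index in $A$ is trivial. By Theorem 1, the prime ideal of relations on this curve has height at most one. It is therefore a proper principal ideal. It cannot contain the coprime polynomials $P$ and $Q$. ∎

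*Proof of Corollary 3.* Suppose that there is a relation. Let $K$ be the differential field generated over $\mathbb C$ by $x$, $s$ and the coefficients of the relation. It has finite transcendence degree $e$. By Theorem 1 and (J), the gradients of all relations over $K$ among the retained $\zeta_\alpha$ span a space of dimension at most $e$.

The set of retained indices is stable under adding $e_1$ and $e_2$. Extend $d/dt$ to a derivation $D$ of $K[u_\alpha]$ by
$$Du_\alpha=(x'/x)\,u_{\alpha+e_1}+s'\,u_{\alpha+e_2}.$$
It preserves the ideal of relations. A nonzero relation $Q$ of least degree has a leader in the sense of Lemma 7. As in (4),
$$\partial_\beta DQ=D\partial_\beta Q+(x'/x)\,\partial_{\beta-e_1}Q+s'\,\partial_{\beta-e_2}Q.$$
So each application of $D$ adds $e_1$ to the leader if $x'\ne0$, and adds $e_2$ otherwise. The relations $D^rQ$, $r\ge0$, thus have linearly independent gradients, a contradiction. ∎

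## 8. Proof of Theorem 4

Sufficiency is [O, Theorem 17].

Conversely, let $f$ be DA. By [O, §1], we have $f=\Phi(p_1^{-s},\dots,p_r^{-s})$ with distinct primes $p_i$ and a convergent power series $\Phi$. Also by [O, §1], $f$ satisfies an algebraic differential equation with constant coefficients. Let $M_1,\dots,M_N$ be the distinct differential monomials occurring in it.

For $\mu\in\mathbb C^r$ put $\theta_\mu=\sum\mu_iz_i\,\partial/\partial z_i$. Let $V$ be the set of $\mu$ for which the power series
$$M_a(\Phi,\theta_\mu\Phi,\theta_\mu^2\Phi,\dots),\qquad a=1,\dots,N,$$
are linearly dependent over $\mathbb C$. Their coefficients are polynomials in $\mu$ over $\overline{\mathbb Q}$. So $V$, which is defined by the vanishing of minors, is an algebraic set defined over $\overline{\mathbb Q}$. Its linear span is therefore also defined over $\overline{\mathbb Q}$.

By uniqueness of Dirichlet expansions, $V$ contains $-(\log p_1,\dots,\log p_r)$. By Baker's theorem [Ba, Theorem 2.1], these logarithms are linearly independent over $\overline{\mathbb Q}$. Hence $V$ spans $\mathbb C^r$.

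Choose a basis $\mu^{(1)},\dots,\mu^{(r)}$ of $\mathbb C^r$ in $V$. Introduce local coordinates $y$ by $z_i=\exp\sum_a\mu_i^{(a)}y_a$, so that $\partial/\partial y_a=\theta_{\mu^{(a)}}$. Then $\Phi$ satisfies an ordinary algebraic differential equation with constant coefficients in each variable $y_a$. By [O, §6, proof of Theorem 15], such a function satisfies an algebraic Mayer system. Adjoining the $z_i$ shows that its partial derivatives with respect to $z$ also generate a field of finite transcendence degree. ∎
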